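\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\allowdisplaybreaks

\begin{document}
\title{Global solutions and finite time blowup for the kinetic equation of capillary wave turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kinetic equation for capillary waves with viscous damping is known to have global solutions for a class of radial data. We prove global well-posedness in a scaling critical space, for all radial data and for an open set of non-radial data containing them. We then show that the symmetry assumption cannot be dropped. In two dimensions, for every viscosity, there are continuous compactly supported data, dense among nonnegative functions in $L^1\cap L^2$, whose solutions blow up in $L^2$ in finite time. The viscosity cannot be dropped either: radial solutions lose their energy on a time scale that does not depend on it.
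\end{abstract}

\tableofcontents

\section{Introduction}

Weak turbulence theory describes a weakly nonlinear wave system through a kinetic equation for its spectrum. For capillary waves on a deep, slightly viscous liquid, the wave density $f(t,k)\ge0$, $k\in\RR^d$, obeys (cf. \cite{ZF,PZ,ZLF})
\begin{equation}\label{WT}
\partial_tf+2\nu|k|^2f=Q[f],\qquad
Q[f](k)=\iint\big[R_{k,k_1,k_2}-R_{k_1,k,k_2}-R_{k_2,k,k_1}\big]\,dk_1dk_2 ,
\end{equation}
where, with $f_j=f(t,k_j)$,
$$R_{k,k_1,k_2}=4\pi|V_{k,k_1,k_2}|^2\delta(k-k_1-k_2)\,\delta(\cE_k-\cE_{k_1}-\cE_{k_2})\,(f_1f_2-ff_1-ff_2).$$
The physical case is $d=2$. There the inviscid equation has the Kolmogorov--Zakharov spectrum $|k|^{-17/4}$, which carries energy to high frequencies.

Nguyen and Tran \cite{NT} proved that \eqref{WT} has a unique global solution when $\nu>0$, $d=2,3$, and the datum is radial, lies in $L^2$, and is integrable against $\cE_k^{1/3}+\cE_k^{N+3}$ for some $N>0$. Without symmetry, Wang \cite{Wang} obtained local solutions of the inviscid equation for data bounded by $C(1+|k|)^{-4d-12}$. Deng, Ionescu and Pusateri \cite{DIP} developed local theories for two other water wave kinetic equations. To our knowledge, it has remained open whether the theorem of \cite{NT} holds for non-radial data. In this paper we extend it to a neighborhood of the radial data, and we show that it is false in general.

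Singular behavior is known for other kinetic wave equations. Escobedo and Vel\'azquez \cite{EV} proved blowup and condensation for the isotropic four-wave equation. For isotropic three-wave equations with other kernels, loss of energy to infinite frequency was studied numerically by Connaughton \cite{Con} and proved by Soffer and Tran \cite{ST}; see also \cite{StT2}. Staffilani and Tran \cite{StT1} constructed non-radial condensing solutions for a phonon dispersion law with a singular kernel. The singularity found here occurs in spite of viscosity, and it depends on the curvature of the resonant curves.

\subsection{Main results}

As in \cite{NT}, we allow a more general damping:
\begin{equation}\label{WTG}
\partial_tf+\Omega f=Q[f],\qquad \Omega(k)=2\nu(|k|^2+\varrho|k|^4),\qquad\varrho\ge0 .
\end{equation}
The dispersion law is $\cE_k=|k|^{3/2}$. With $L_{p,q}=p\cdot q+|p||q|$, the kernel is
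$$V_{k,k_1,k_2}=\frac{\sqrt{\cE_k\cE_{k_1}\cE_{k_2}}}{8\pi\sqrt2}\Big(\frac{L_{k_1,k_2}}{|k|\sqrt{|k_1||k_2|}}-\frac{L_{k,-k_1}}{|k_2|\sqrt{|k||k_1|}}-\frac{L_{k,-k_2}}{|k_1|\sqrt{|k||k_2|}}\Big).$$
For $s\ge0$, let $X_s$ be the space with norm
$$\|f\|_s=\int_{\RR^d}f^*(k)|k|^s\,dk,\qquad f^*(k)=\operatorname*{ess\,sup}_{|k'|=|k|}|f(k')| .$$
Norms with a numerical subscript always refer to these spaces. On radial functions they are weighted $L^1$ norms. The space $X_1$ is invariant under the scaling $f\mapsto\lambda^{d+1}f(\lambda^{-2}t,\lambda k)$ of \eqref{WT}. A \emph{solution} on $[0,T]$ is a function $f\in C([0,T];X_1)\cap L^2(0,T;X_2)$ that satisfies Duhamel's formula for \eqref{WTG}.

\begin{theorem}\label{T1}
Let $d\ge2$, $\nu>0$ and $0\le f_0\in X_1$. Let $Y$ denote $L^2$ or any $X_s$, $s\ge0$.

(i) Equation \eqref{WTG} has a unique maximal solution $f$ on $[0,T^*)$ with $f(0)=f_0$. It is nonnegative and belongs to $C^1((0,T^*);X_s)$ for all $s\ge1$. If $f_0\in Y$, then $f\in C([0,T^*);Y)$.

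(ii) There is $C=C(d)$ with the following property. If
\begin{equation}\label{near}
\|f_0-\bar f_0\|_1\le C^{-1}\nu\exp\big(-C\nu^{-2}\|\bar f_0\|_1^2\big)\quad\text{for some radial }0\le\bar f_0\in X_1,
\end{equation}
then $T^*=\infty$, and $\sup_{t\ge0}\|f(t)\|_Y<\infty$ whenever $f_0\in Y$.
\end{theorem}

The case $f_0=\bar f_0$ contains the main theorem of \cite{NT}. It assumes only $\int f_0|k|\,dk<\infty$, so even the energy may be infinite. Our principal result is that some condition such as \eqref{near} is necessary.

\begin{theorem}\label{T2}
Let $d=2$ and $\nu>0$. Let $g_0\ge0$ be continuous with compact support in $\RR^2\setminus\{0\}$. There is $T_0>0$ such that, for all $T\in(0,T_0]$ and $\varepsilon>0$, there exists a continuous $h_0\ge0$, supported in $\{|k|\le\varepsilon\}$ and with $\|h_0\|_{L^2}\le\varepsilon$, for which the following holds. The solution with datum $g_0+h_0$ has $T^*=T$, is bounded on $[0,t]\times\RR^2$ for each $t<T$, and satisfies
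$$\lim_{t\to T}\big\||k|^sf(t)\big\|_{L^p(|k|\le1)}=\infty\qquad\text{for all }s\ge0,\quad 2\le p\le\infty .$$
\end{theorem}

\begin{remark}\rm
These data meet every assumption of \cite{NT} except radial symmetry, and the solution leaves the class of \cite{NT} at time $T$. One may take $g_0$ radial or zero. Thus the norm in \eqref{near} cannot be replaced by that of $L^1\cap L^2$. The data we construct are only known to be continuous. We do not settle whether $C_c^\infty$ data can blow up, and we do not treat blowup for $d\ge3$.
\end{remark}

The last result concerns the role of viscosity. Put
$$E(t)=\int f\cE_k\,dk,\qquad E_\omega(t)=\int_{\omega\le\cE_k\le2\omega}f\cE_k\,dk .$$

\begin{theorem}\label{T3}
Let $d\ge2$, $\nu>0$, and let $0\le f_0\in X_1$ be radial. With $C=C(d)$ independent of $\nu$ and $\varrho$,
\begin{equation}\label{anom}
\int_0^\infty E_\omega(t)^2dt\le\frac{CE(0)}{\omega},\qquad E(t)\le C\|f_0\|_1^{3/4}t^{-1/4}.
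\end{equation}
If $\nu=0$, a nonnegative radial solution on $[0,T]$ with $0<E(0)<\infty$ can belong to $L^2(0,T;X_{9/4})$ only if $T\le C^4\|f_0\|_1^3/E(0)^4$.
\end{theorem}

The first bound has the scaling $E_\omega\sim\omega^{-1/2}$ of the Kolmogorov--Zakharov spectrum. The second shows that the dissipated energy does not tend to zero with $\nu$.

Theorems \ref{T1} and \ref{T3} rest on a factorization of the kernel (Lemma \ref{Lker}), which implies that concave moments of radial solutions decrease. Monotonicity of this kind was used for other kernels in \cite{EV,ST}. The space $X_1$ plays the role of the space of Lei and Lin \cite{LL} for the Navier--Stokes equations.

Theorem \ref{T2} exploits the decay instability. A mode $k$ grows at a rate given by the integral of $f$ over the curve of its possible parents. We place a thin strip along this curve, and a much smaller strip near $k$ along the curve of parents of the next mode, and so on, along a logarithmic spiral converging to the origin. Each strip amplifies the next. The curves along which a strip acts back on its parent bend the opposite way, so this reaction is weak. The main difficulty is that the equation does not preserve supports, and everything the strips generate may be amplified too. We control it by a pointwise barrier.

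The idea of producing a singularity from infinitely many layers, solved backwards from the blowup time, is taken from C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}; see also \cite{Pal}. Blowup for model equations $\partial_tf=f\,Rf$ with $R$ linear was studied in \cite{BE}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{S2} describes the energy surfaces and the kernel.
\item Section \ref{S3} contains the weighted $L^1$ and $L^2$ estimates.
\item Section \ref{S4} sets up the chain of strips and estimates the collision operator along it.
\item Section \ref{S5} proves the three theorems. A lemma on ordinary differential equations is proved in the Appendix.
\end{itemize}

\section{Weak formulation and energy surfaces}\label{S2}

\subsection{The collision measure}

Set $W(k;p,q)=8\pi|V_{k,p,q}|^2\delta(k-p-q)\delta(\cE_k-\cE_p-\cE_q)$ and
$$dm_k(p,q)=\big[W(k;p,q)+W(p;k,q)+W(q;k,p)\big]\,dp\,dq .$$
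The measure $dm_k\,dk$ is symmetric in $(k,p,q)$. Regrouping the terms of $Q$ gives
\begin{equation}\label{split}
Q[f]=G(f,f)+f\,\Gamma[f],\qquad G(g,h)=\frac12\int g(p)h(q)\,dm_k,\qquad\Gamma[h]=\int\pm h(p)\,dm_k ,
\end{equation}
where the sign is $+$ exactly when $p$ is the longest of $k,p,q$. We also write $\cR[h](k)=\int|h(p)|\,dm_k$. With $\Delta\varphi(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)$, the usual exchange of variables gives
\begin{equation}\label{weak}
\int Q[f]\varphi(\cE_k)\,dk=-\iiint R_{k,k_1,k_2}\,\Delta\varphi(\cE_{k_1},\cE_{k_2})\,dk\,dk_1dk_2 .
\end{equation}

\subsection{Energy surfaces}

For a resonant triad $k=k_1+k_2$, put $a=|k_1|$, $b=|k_2|$, $c=|k|$, so that $c^{3/2}=a^{3/2}+b^{3/2}$. Let $\tau=a/b$. The angle $\phi$ between $k_1$ and $k_2$ is given by
$$\cos\phi=\Psi(\tau):=\frac{(1+\tau^{3/2})^{4/3}-1-\tau^2}{2\tau}=\Psi(1/\tau).$$

\begin{lemma}\label{Lang}
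For all $\tau>0$, we have $0<\Psi\le\min\{\frac27,\frac23\tau^{1/2},\frac23\tau^{-1/2}\}$ and $|\tau\Psi'|\le\min\{\frac16,\frac13\tau^{1/2}\}$.
\end{lemma}
\begin{proof}
By symmetry we may assume $y=\sqrt\tau\le1$. Let $w=y^3$. From $0\le(1+w)^{4/3}-1-\frac43w\le\frac29w^2$ we get
$$\tfrac23y-\tfrac12y^2\le\Psi\le\tfrac23y-\tfrac12y^2+\tfrac19y^4\le\tfrac23y-\tfrac7{18}y^2\le\tfrac27 .$$
Next, $\tau\Psi'=y(1+w)^{1/3}-y^2-\Psi$ and $1+\frac w4\le(1+w)^{1/3}\le1+\frac w3$. Hence $\frac13y-\frac12y^2\le\tau\Psi'\le\frac13y-\frac16y^2$, which gives the second bound.
\end{proof}

\begin{lemma}\label{Lker}
On resonant triads,
$$V=\frac{\Pi}{8\pi\sqrt2\,(abc)^{1/4}},\qquad\Pi=\tfrac12\big(a^{1/2}+b^{1/2}-c^{1/2}\big)\big(c^{5/2}-a^{5/2}-b^{5/2}\big).$$
In particular $|V|^2\asymp c\min(a,b)^{7/2}$.
\end{lemma}
The upper bound for $|V|^2$ appears in \cite{Wang}.
\begin{proof}
The first formula holds with $\Pi=\sqrt{ab}\,L_{k_1,k_2}-\sqrt{ca}\,L_{k,-k_1}-\sqrt{cb}\,L_{k,-k_2}$. Here $2L_{k_1,k_2}=c^2-(a-b)^2$, $2L_{k,-k_1}=b^2-(c-a)^2$ and $2L_{k,-k_2}=a^2-(c-b)^2$. Let $(x_1,x_2,x_3)=(\sqrt a,\sqrt b,-\sqrt c)$ and $p_j=x_1^j+x_2^j+x_3^j$, so that $p_3=0$. Summing over cyclic permutations,
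$$2\Pi=\sum x_1x_2\big(x_3^4-(x_1^2-x_2^2)^2\big)=x_1x_2x_3p_3-(p_1p_5-p_6)+(p_3^2-p_6)=-p_1p_5 .$$
The two factors of $\Pi$ are comparable to $\min(a,b)^{1/2}$ and $c\min(a,b)^{3/2}$.
\end{proof}

\begin{lemma}\label{Lsurf}
Let $K(r,r')=\min\{r^{5/2}r'^{1/2},r^{1/2}r'^{5/2}\}$. The image of $m_k$ under $(p,q)\mapsto|p|$ has density $\lesssim K(|k|,|p|)|p|^{d-1}$. Consequently
\begin{equation}\label{Rb}
\cR[h](k)\lesssim\int K(|k|,|p|)h^*(p)\,dp\le|k|\,\|h\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
Fix $k$, $|p|$ and one of the three terms of $m_k$. The resonance determines $|q|$, hence the angle $\theta$ between $k$ and $p$. Since $|\partial\cE_q/\partial\cos\theta|=\frac32|k||p||q|^{-1/2}$, integration over the direction of $p$ yields
\begin{equation}\label{angint}
c_d\,|V|^2(\sin\theta)^{d-3}\frac{|q|^{1/2}}{|k||p|}.
\end{equation}
Let $c$ and $a$ be the largest and smallest of $|k|,|p|,|q|$. Then $|k||p||q|\asymp c^2a$, and $\sin\theta\asymp|q|/c$ by the sine rule and Lemma \ref{Lang}. So \eqref{angint} is comparable to $c^{1/2}a^{5/2}(|q|/c)^{d-3/2}\lesssim K(|k|,|p|)$. Finally $K(r,r')\le rr'^2$.
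\end{proof}

When $d=2$ we identify $\RR^2$ with $\mathbb C$. Let $\alpha(s)$ be the angle between $k$ and $k_1$ in a triad with $c/a=e^s$, and let $\phi(s)=\arccos\Psi(e^s)$. Under $m_k$, the point $p$ lies on the curves
\begin{equation}\label{curves}
p=ke^{s\pm i\alpha(|s|)}\quad(s\ne0),\qquad p=ke^{s\pm i\phi(s)}\quad(s\in\RR).
\end{equation}
On the first family the longer of $k,p$ is the longest vector of the triad. On the second, $q=k+p$.

\begin{lemma}\label{Lcurve}
The function $\alpha$ increases smoothly from $0$ to $\pi/2$ on $(0,\infty)$, with $\alpha''<0$ and $\alpha'(0+)=\infty$. Define $s_*$ by $\alpha(s_*)=\pi/3$, and put $\sigma=\alpha'(s_*)$. Then $|\phi'|<\frac15<\sigma$.
\end{lemma}
\begin{proof}
For fixed $k$, the resonance gives $(k_1/\sqrt a-k_2/\sqrt b)\cdot dk_1=0$. In polar coordinates for $k_1$ this reads
$$\alpha'(s)=F(\tau):=\frac{\sqrt\tau-\Psi}{\sqrt{1-\Psi^2}}>0 ,$$
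where $\tau$ decreases from $\infty$ to $0$ as $s$ increases. By Lemma \ref{Lang},
$$(1-\Psi^2)^{3/2}\tau F'=\tfrac12\sqrt\tau(1-\Psi^2)-\tau\Psi'(1-\sqrt\tau\,\Psi)\ge\big(\tfrac{45}{98}-\tfrac13\big)\sqrt\tau>0 .$$
This proves the first statement; the limits of $\alpha$ are those of the degenerate triads. At $s_*$ the sine rule gives $\tau=\sin\phi/\sqrt3-\cos\phi\ge(\sqrt{15}-2)/7>\frac14$. Hence $\sigma>\frac12-\frac27>\frac15$. On the other hand $|\phi'|\le\frac16\cdot\frac7{\sqrt{45}}<\frac15$.
\end{proof}

\section{Weighted $L^1$ and $L^2$ estimates}\label{S3}

\subsection{Estimates of the collision operator}

\begin{lemma}\label{Lbil}
Let $B(g,h)$ be $G(g,h)$, $g\Gamma[h]$ or $g\cR[h]$. For $s\ge0$,
\begin{align}
\|B(g,h)\|_s&\lesssim_s\|g\|_{s+1}\|h\|_2+\|g\|_2\|h\|_{s+1},\label{bil}\\
\||k|^{-1/2}B(g,h)\|_{L^2}&\lesssim\||k|^{1/2}g\|_{L^2}\|h\|_2 .\label{bil2}
\end{align}
\end{lemma}
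\begin{proof}
For the last two choices of $B$, both bounds follow from \eqref{Rb}. For $G$, we have $G(g,h)^*\le G(g^*,h^*)$ and $|k|^s\lesssim|p|^s+|q|^s$. By the symmetry of $dm_k\,dk$,
$$\|G(g,h)\|_s\lesssim\int|k|^s\big(g^*\cR[h^*]+h^*\cR[g^*]\big)dk ,$$
which gives \eqref{bil}. By Cauchy--Schwarz, $|G(g,h)|^2\le\cR[h]\,G(|g|^2,|h|)$. Also $\int G(|g|^2,|h|)\,dk\le\int|g|^2\cR[h]\,dk$. Two applications of \eqref{Rb} give \eqref{bil2}.
\end{proof}

\subsection{Concave moments of radial functions}

\begin{proposition}\label{Pmono}
Let $0\le f\in X_2$ be radial, and let $\varphi$ be concave with $0\le\varphi(x)\le Cx^{2/3}$. Then $\int Q[f]\varphi(\cE_k)\,dk\le0$. For $\varphi(x)=\min(x,\omega)$, this integral is at most $-c(d)\,\omega E_\omega^2$.
\end{proposition}
\begin{proof}
All integrals converge absolutely by \eqref{bil}. Write $f(k)=F(\cE_k)$, $x=a^{3/2}$ and $y=b^{3/2}$. By \eqref{weak}, \eqref{angint} and Lemma \ref{Lker},
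\begin{align*}
-\int Q[f]\varphi(\cE_k)\,dk&=\iint U(x,y)\big[F(x)F(y)-2F(x+y)F(y)\big]\Delta\varphi(x,y)\,dxdy\\
&=2\iint_{x>y}F(x)F(y)\big[(U\Delta\varphi)(x,y)-(U\Delta\varphi)(x-y,y)\big]dxdy,
\end{align*}
where $U=c_d'\,\Pi^2(ab\sin\phi)^{d-3}$ is symmetric.

Fix $y$. The first factor of $\Pi$, namely $x^{1/3}+y^{1/3}-(x+y)^{1/3}$, increases with $x$. So does the second factor divided by $a$, because
$$\frac{(x+y)^{5/3}-x^{5/3}-y^{5/3}}{x^{2/3}}=\frac{10}9\int_0^1\!\!\int_0^y\Big(v+\frac ux\Big)^{-1/3}du\,dv .$$
By Lemma \ref{Lang}, $a\partial_a\log(ab\sin\phi)=1-\Psi\tau\Psi'/(1-\Psi^2)\in[0.9,1.1]$. Hence $a\partial_a\log U\ge0.9$ for every $d\ge2$, and $x^{-1/2}U(x,y)$ increases with $x$. Since $\Delta\varphi$ is nonnegative and nondecreasing in $x$, the last bracket is nonnegative.

Now let $\varphi=\min(x,\omega)$ and $\omega\le y<x\le2\omega$. Then $\Delta\varphi(x,y)=\omega$ and $x-y\le x/2$, so the bracket is at least $(1-2^{-1/2})\omega U(x,y)$. In this region $U\,dxdy$ is comparable to $\omega^2(ab)^{d-1}da\,db$. The region therefore contributes at least $c\,\omega^3(E_\omega/\omega)^2$.
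\end{proof}

\section{Estimates along a chain of triads}\label{S4}

In this section $d=2$. We fix $M\ge1$ and $T\le1$, and take an integer $N$ large in terms of $M,T,\nu,\varrho$. The indices $n,j$ are at least $N$. Constants in $\lesssim$ are absolute, and $o(1)$ denotes a quantity that tends to zero as $N\to\infty$, uniformly in $n,j$. We write $X\lessapprox Y$ if $X\le(n!)^{o(1)}Y$, or $X\le(n!j!)^{o(1)}Y$ when two indices are present.

\subsection{The spiral}

Let
$$\xi_n=e^{n(-s_*+i\pi/3)},\qquad\eta_n=\xi_{n-1}-\xi_n,\qquad\rho_n=|\xi_n| .$$
Then $\xi_{n-1}=\xi_n+\eta_n$ is a resonant triad. The arguments of the $\xi_n$ are multiples of $\pi/3$. Those of the $\eta_n$ are not, since $\eta_n$ makes the angle $\phi-\pi/3\in(0,\pi/6)$ with $\xi_{n-1}$. So all these points are uniformly separated relative to their size. Note that $\rho_n^{-1}\lessapprox1$, while $\rho_n$ is smaller than any power of $1/n$.

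Near $\xi_n$ we use coordinates $(x,y)$ defined by $k=\xi_ne^{x+i(y-\sigma x)}$. Put
$$P(r)=\pi/3+\sigma r-\alpha(s_*+r),\qquad\text{so that}\quad P(0)=P'(0)=0,\quad P''>0 .$$
Fix a small absolute $\delta>0$. Split $m_k=m_k^\up+m_k^\dn+m_k^\circ$, where $m_k^\up$ and $m_k^\dn$ are the restrictions to the arcs
$$p=ke^{s-i\alpha(s)}\quad\text{and}\quad p=ke^{-s+i\alpha(s)},\qquad s=s_*+r,\quad|r|<\delta .$$
Split $\cR=\cR^\up+\cR^\dn+\cR^\circ$ accordingly. Let $p$ be very close to $\xi_n$. We have the following three facts.

\begin{itemize}
\item[($\up$)] On the first arc, $k$ is near $\xi_{n+1}$, $q=p-k$ is near $\eta_{n+1}$, and the sign in $\Gamma$ is $+$. If $k$ has coordinates $(x,y)$, then $p$ has coordinates $(x+r,y+P(r))$. By homogeneity and Lemma \ref{Lker}, $dm_k^\up=|k|^5\kappa(r)\,dr$ with $\kappa$ smooth and positive.
\item[($\dn$)] On the second arc, $k$ is near $\xi_{n-1}$, $q=k-p$ is near $\eta_n$, and the sign is $-$. The coordinates of $p$ are $(x-r,y-P(r))$, and $dm_k^\dn\lesssim|k|^5dr$.
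\item[($\circ$)] The rest of \eqref{curves} consists of finitely many arcs on which $d(\arg p)/ds$ stays away from $-\sigma$, by Lemma \ref{Lcurve}. So $|dy/dx|\gtrsim1$ along these arcs in the coordinates of $p$.
\end{itemize}
Here ``near'' means within relative distance $O(\delta)$. We choose $\delta$ so that these neighborhoods of the points $\xi_n,\eta_n$ are disjoint.

\subsection{The amplitudes}

Fix a smooth $\chi:\RR\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\kappa_0=e^{-5s_*}\kappa(0)\int\chi$ and $\Lambda_n=\frac{11}4\log\big((n+1)!\big)\asymp n\log n$. Starting from $\gamma_{N-1}=0$, define on $[0,T]$
\begin{equation}\label{amp}
A_n(t)=(n!)^{11/4}\exp\Big(-\int_t^T\gamma_{n-1}\Big),\qquad\gamma_n(t)=\kappa_0\rho_n^6L_nA_n(t),
\end{equation}
where the number $L_n>0$ is determined by $\int_0^T\gamma_n=\Lambda_n$. Thus $A_n'=\gamma_{n-1}A_n$, $A_N$ is constant, and $A_n(0)=1$ for $n>N$. The function $\gamma_n$ will be the rate at which strip $n$ amplifies strip $n+1$.

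Let $\lambda_n=\gamma_n(T)$, and set $\lambda_{N-1}=1/T$, $\lambda_{N-2}=1/(T\Lambda_{N-1})$. With $\tau=T-t$, define
$$w_n(t)=\tfrac12\min(1,\lambda_{n-2}\tau)^2+\tfrac12n^{-9/4}\min(1,\lambda_n\tau)\le1 .$$
The following lemma is proved in the Appendix.

\begin{lemma}\label{Lode}
We have $\Lambda_n/7\le\lambda_n/\lambda_{n-1}\le2\Lambda_n$, and
\begin{gather}
L_n\lessapprox(n!)^{-7/4},\qquad\lambda_n\lessapprox L_n^{-4/7},\qquad L_{n+1}/L_n\asymp n^{-7/4}\log n,\qquad\gamma_{n+1}\le n^2\gamma_n,\label{sizes}\\
\int_t^T\gamma_nw_n\le n^{-1/5}\min(1,\lambda_{n-1}\tau)^2\le2n^{-1/5}w_{n+1}(t).\label{wgain}
\end{gather}
For fixed $N$ and $n\to\infty$, we have $\log L_n\sim-\frac74\log n!$, and $A_n(t)\to1$ for each $t<T$.
\end{lemma}

\subsection{The strips and the barrier}

Put $\epsilon_n=L_nL_{n+1}\log n$ and $\ell_n=n^5L_n$. In the coordinates near $\xi_n$, define a strip and a box containing it:
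$$\Sigma_n=\{L_n\le x\le3L_n,\ |y-P(x)|\le\epsilon_n\},\qquad\cB_n=\{|x|\le\ell_n,\ |y|\le n\ell_n^2\}.$$
The function $\chi_n=\chi(x/L_n-2)\,\chi((y-P(x))/\epsilon_n)$ is supported in $\Sigma_n$. We also need the discs
$$\cC_n=\{|k-\eta_n|\le L_n\},\qquad\cD_n=\{|k-\xi_n|\le L_n/\rho_n\}\cup\{|k-\xi_{n-1}|\le L_n/\rho_n\}.$$
We look for a solution of the form
\begin{equation}\label{ansatz}
f=g+\sum_{n\ge N}u_n,\qquad u_n=\rho_nA_n(t)\chi_n(k)e^{\psi_n(t,k)},\qquad|\psi_n|\le w_n,\quad|g|\le\bar g .
\end{equation}
The barrier is $\bar g=M\beta+\sum_n(b_n+d_n)$, where
$$\beta(k)=\frac{|k|^2}{(1+|k|)^{10}},\qquad b_n=\rho_n^{3/2}A_n\one_{\cB_n},\qquad d_n=\gamma_n\big(\rho_n^{-6}\one_{\cC_n}+\rho_n^{-7}\one_{\cD_n}\big).$$
In the rest of this section, $\psi_n$ and $g$ are arbitrary complex functions obeying the bounds in \eqref{ansatz}. With $v_n=|u_n|+b_n$,
\begin{equation}\label{height}
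|f|\le M\beta+\sum_n(v_n+d_n),\qquad v_n\lesssim\rho_n^{-5}L_n^{-1}\gamma_n\one_{\cB_n}.
\end{equation}

\subsection{Estimates of the growth rate}

Let $\mu(k)=\min(|k|^{5/2},|k|^{1/2})$. By Lemma \ref{Lsurf}, $\cR[\beta]\lesssim\mu$. The same lemma shows that on the curves \eqref{curves}
\begin{equation}\label{dens}
dm_k\lesssim\mu(k)\,ds\quad\text{if }|p|\le1,\qquad dm_k\lesssim\rho_n^5\,ds\quad\text{if }|k|\asymp|p|\asymp\rho_n .
\end{equation}

\begin{lemma}\label{Lrate}
The following bounds hold on $[0,T]$.
\begin{itemize}
\item[(a)] $\cR^\circ[v_n]+\cR[d_n]\lessapprox\mu L_n\gamma_n\lessapprox\mu L_n^{3/7}$.
\item[(b)] $\cR^\up[v_n]+\cR^\dn[v_n]\lesssim n^5\gamma_n$, and $\cR^\up[b_n]+\cR^\dn[b_n]\le\rho_n^{1/3}\gamma_n$.
\item[(c)] $\cR^\up[u_n]\le n^{-4}\gamma_n$ outside $\cB_{n+1}$, and $\cR^\dn[u_n]\le n^{-4}\gamma_n$ outside $\cD_n$. For $n>N$, $\cR^\dn[u_n]\le n^{-10/3}\gamma_n$ on $\Sigma_{n-1}$.
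\item[(d)] $\cR^\up[u_n]\le(1+Cw_n+C\ell_n)\gamma_n$ on $\cB_{n+1}$. On $\Sigma_{n+1}$,
$$\Big|\int u_n(p)\,dm_k^\up-\gamma_n\Big|\lesssim(w_n+\ell_n)\gamma_n .$$
\end{itemize}
\end{lemma}
\begin{proof}
By ($\circ$), the arcs of $m_k^\circ$ meet $\cB_n$ in a set of $s$-measure $\lesssim n\ell_n^2$. Any of the curves meets $\cB_n$ in $s$-measure $\lesssim\ell_n$, and $\cC_n\cup\cD_n$ in $s$-measure $\lesssim\rho_n^{-2}L_n$. Together with \eqref{sizes}, \eqref{height} and \eqref{dens}, this gives (a) and (b).

For (c), let $(x,y)$ be the coordinates of $k$, and parametrize the arc by the first coordinate $x'\in[L_n,3L_n]$ of $p$. For the two arcs, $p\in\Sigma_n$ means respectively
$$|y+P(x'-x)-P(x')|\le\epsilon_n,\qquad|y-P(x-x')-P(x')|\le\epsilon_n .$$
Either condition forces $|y|\lesssim x^2+L_n^2$. If $|x|\ge12L_n$, both expressions are monotone in $x'$ with derivative of size $\gtrsim|x|$, because $P''\asymp1$. The set of admissible $x'$ then has measure $\lesssim\epsilon_n/|x|$, and the corresponding integral of $|u_n|$ is
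$$\lesssim\gamma_n\frac{\epsilon_n}{L_n|x|}=\gamma_n\frac{L_{n+1}\log n}{|x|}.$$
If the first arc meets $\Sigma_n$ and $k\notin\cB_{n+1}$, then $|x|\ge\ell_{n+1}$. If the second meets $\Sigma_n$ and $k\notin\cD_n$, then $|x|\ge\ell_n$. On $\Sigma_{n-1}$ we have $x\ge L_{n-1}$, and $L_{n+1}/L_{n-1}\asymp n^{-7/2}\log^2n$. This proves (c).

For $k\in\cB_{n+1}$, fact ($\up$) gives
$$\int\rho_nA_n\chi_n(p)\,dm_k^\up\le\rho_nA_n|k|^5\int\chi\Big(\frac{x+r}{L_n}-2\Big)\kappa(r)\,dr=(1+O(\ell_n))\gamma_n .$$
For $k\in\Sigma_{n+1}$ and $x+r\in[L_n,3L_n]$,
$$|y+P(r)-P(x+r)|\le\epsilon_{n+1}+|P(x)+P(r)-P(x+r)|\le\epsilon_{n+1}+CL_{n+1}L_n\le\epsilon_n/2 .$$
So the inequality above is an equality on $\Sigma_{n+1}$. Since $|e^{\psi_n}-1|\le2w_n$, (d) follows.
\end{proof}

\subsection{Estimate of the gain term}

\begin{lemma}\label{Lgain}
We have $|G(f,f)|\le CM^2(1+|k|^{1/2})\beta+S+\sum_nS_n$, where $S\ge0$, $\int_0^TS\,dt\le o(1)\beta$, and
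$$S_n=n^6\rho_n^2\gamma_n\one_{\cB_{n+1}}+n^{14}\rho_n^{-5}\gamma_n\gamma_{n+1}\one_{\cC_{n+1}}+n^6\rho_n^{-6}\gamma_n\big(\gamma_{n+1}\one_{\cD_{n+1}}+(1+\gamma_n)\one_{\cD_n}\big).$$
\end{lemma}
\begin{proof}
We insert \eqref{height} and examine each type of pair. As $m_k$ is symmetric in $p,q$, we may evaluate the first member of a pair at $p$. Pairs that do not involve $\beta$ contribute only for $|k|\le1$, where $\mu\lesssim\beta$. We use repeatedly that $\int_0^T\gamma_n=\Lambda_n\lessapprox1$ and $\gamma_n\lessapprox L_n^{-4/7}$.

\medskip\noindent{\bf The pair $(\beta,\beta)$.} For $|k|\le1$, $G(\beta,\beta)\lesssim\cR[\beta]\lesssim\beta$. For $|k|\ge1$, one of $p,q$ has length at least $|k|/2$, so $G(\beta,\beta)\lesssim\beta\,\cR[\beta]\lesssim|k|^{1/2}\beta$.

\medskip\noindent{\bf The pairs $(d_n,\beta)$ and $(v_n,\beta)$.} If $|p|\le1$, then $\mu(k)\beta(q)\lesssim(1+|k|^{1/2})\beta(k)$. By Lemma \ref{Lrate}(a), the pairs $(d_n,\beta)$ and the $m_k^\circ$ parts of $(v_n,\beta)$ sum to $o(1)(1+|k|^{1/2})\beta$. On the arcs $\up,\dn$ we have $\beta(q)\asymp\beta(k)\asymp\rho_n^2$. By (b) and (c), the arc $\up$ contributes $\lesssim Mn^5\rho_n^2\gamma_n$ on $\cB_{n+1}$, and the arc $\dn$ contributes the same on $\cD_n$. These terms go into $S_n$. Elsewhere the two arcs contribute $\lesssim Mn^{-4}\gamma_n\beta$, which goes into $S$.

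\medskip\noindent{\bf The pairs $(d_j,d_n)$, $n\le j$.} We bound $d_n$ by its supremum and apply (a) to $d_j$. The time integral is $\lessapprox\mu L_n^{-4/7}L_j\le\mu L_j^{3/7}$. The sum over $n\le j$ goes into $S$.

\medskip\noindent{\bf The pairs $(v_n,d_j)$.} For the $m_k^\circ$ part we may apply (a) to either factor and bound the other by its supremum. The time integral is thus $\lessapprox\mu L_nL_j^{-4/7}$, and also $\lessapprox\mu L_jL_n^{-11/7}$. The geometric mean of these bounds with weights $\frac58,\frac38$ is
$$\mu\,L_n^{1/28}L_j^{1/56}.$$
The sum over $n,j$ goes into $S$.

On the arc $\up$, the point $q$ is near $\eta_{n+1}$, so only the disc $\cC_{n+1}$ matters. Then $k=p-q\in\cD_{n+1}$, and by (b) the contribution is $\lesssim n^5\rho_n^{-6}\gamma_n\gamma_{n+1}$. Likewise, on the arc $\dn$ we have $q\in\cC_n$ and $k=p+q\in\cD_n$, with contribution $\lesssim n^5\rho_n^{-6}\gamma_n^2$. Both go into $S_n$.

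\medskip\noindent{\bf The pairs $(v_n,v_j)$, $n\le j$.} Only $m_k^\circ$ contributes, since $q\in\cB_j$ is not near any of the points $\eta_{n},\eta_{n+1}$. The angle between $p$ and $q$ is within $o(1)$ of a multiple of $\pi/3$. Its cosine is therefore not in $(0,\frac27]$, and $k\ne p+q$ by Lemma \ref{Lang}. So $k=\pm(p-q)$, and the angle equals $\alpha(s)$, where $s=|\log|p/q||=(j-n)s_*+o(1)$. As $\alpha$ is increasing with values in $(0,\pi/2)$, this forces $j=n$ or $j=n+1$.

If $j=n+1$, then $|k-\eta_{n+1}|\lesssim\rho_n\ell_n$, so $k\in\cC_{n+1}$. By ($\circ$), \eqref{height} and \eqref{dens}, the contribution is
$$\lesssim\rho_n^5\,n\ell_n^2\,\frac{\gamma_n\gamma_{n+1}}{\rho_n^{10}L_nL_{n+1}}\lesssim n^{13}\rho_n^{-5}\gamma_n\gamma_{n+1},$$
which goes into $S_n$.

If $j=n$, then $s$ is small. The $y$-coordinates of $p$ and $q$ differ by at least $\alpha(s)-\sigma s\ge\alpha(s)/2\ge s$, since $\alpha'(0+)=\infty$. Hence $|k|\lesssim s+\alpha(s)\lesssim n\ell_n^2$, and $\mu\lessapprox L_n\beta$. By (a) and \eqref{height}, the time integral is $\lessapprox\mu\lambda_n\lessapprox L_n^{3/7}\beta$. The sum over $n$ goes into $S$.
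\end{proof}

\section{Proofs of the main theorems}\label{S5}

\subsection{Proof of Theorem \ref{T1}}

\noindent{\bf Step 1: Local theory.} Let $h=e^{-t\Omega}h(0)+\int_0^te^{-(t-t')\Omega}F\,dt'$. Then $h^*$ is bounded by the same expression with $h(0)^*$, $F^*$ and $2\nu|k|^2$ in place of $h(0)$, $F$ and $\Omega$. Therefore
\begin{equation}\label{lin}
\|h(t)\|_s+2\nu\int_0^t\|h\|_{s+2}\le\|h(0)\|_s+\int_0^t\|F\|_s ,
\end{equation}
and $h$ is continuous in $X_s$ when the right side is finite. Since $\|h\|_{s+1}^2\le\|h\|_s\|h\|_{s+2}$, the right side also controls
$$\mathcal N_s(h)=\sup_t\|h\|_s+\nu^{1/2}\|h\|_{L^2_tX_{s+1}} .$$
By \eqref{bil} with $s=1$, the bilinear Duhamel operator is bounded on $L^2_tX_2$ with norm $\lesssim\nu^{-1/2}$. The norm of $e^{-t\Omega}f_0$ in $L^2(0,T;X_2)$ tends to zero with $T$. Picard iteration gives existence and uniqueness. If $T^*<\infty$, then $\int_0^{T^*}\|f\|_2^2=\infty$, since otherwise $f(t)$ would converge in $X_1$ as $t\to T^*$.

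By \eqref{split}, the negative part of $f$ satisfies $\partial_tf_-+\Omega f_-\le2G(f_+,f_-)+f_-\cR[f]$. The same bilinear estimate shows that $f_-=0$ on successive short intervals.

\medskip\noindent{\bf Step 2: Propagation of norms.} Split time into intervals on which $\|f\|_{L^2_tX_2}\le\epsilon\nu^{1/2}$, with $\epsilon$ small. On each interval the Picard iterates $f^{(j)}$ converge to $f$ and have norm at most $4\epsilon\nu^{1/2}$ in $L^2_tX_2$. If $t_0$ is the left endpoint, \eqref{bil} and \eqref{lin} give
$$\mathcal N_s(f^{(j+1)})\le C\|f(t_0)\|_s+C_s\epsilon\,\mathcal N_s(f^{(j)}).$$
For $\epsilon$ small in terms of $s$, it follows that $\mathcal N_s(f)\le2C\|f(t_0)\|_s$.

For $Y=L^2$, use instead $\mathcal N(h)=\sup_t\|h\|_{L^2}+\nu^{1/2}\||k|h\|_{L^2_tL^2}$. This norm controls $\nu^{1/4}\||k|^{1/2}h\|_{L^4_tL^2}$. The energy estimate gives $\mathcal N(h)\lesssim\|h(t_0)\|_{L^2}+\nu^{-1/4}\||k|^{-1/2}F\|_{L^{4/3}_tL^2}$, with continuity in $L^2$, and \eqref{bil2} closes the same recursion.

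So $f\in C([0,T^*);Y)$ if $f_0\in Y$, and the norm is bounded uniformly in time if $\int_0^{T^*}\|f\|_2^2<\infty$. Since $f(t)\in X_s$ implies $f(t')\in X_{s+1}$ for almost every $t'>t$, all norms with $s\ge1$ are finite and continuous for $t>0$. The equation then gives the $C^1$ regularity. This proves (i).

\medskip\noindent{\bf Step 3: Global solutions.} The solution $\bar f$ with datum $\bar f_0$ is radial, by uniqueness. Proposition \ref{Pmono} with $\varphi(x)=x^{2/3}$ gives
$$\|\bar f(t)\|_1+2\nu\int_0^t\|\bar f\|_3\le\|\bar f_0\|_1,\qquad\text{hence}\qquad\int_0^t\|\bar f\|_2^2\le\frac{\|\bar f_0\|_1^2}{2\nu}.$$
So $\bar f$ is global. For $h=f-\bar f$,
$$\|Q[f]-Q[\bar f]\|_1\le C(\|\bar f\|_2+\|h\|_2)\|h\|_2\le C'\nu^{-1}\|\bar f\|_2^2\|h\|_1+\big(\tfrac\nu2+C\|h\|_1\big)\|h\|_3 .$$
As long as $C\|h\|_1\le\nu/2$, \eqref{lin} and Gronwall's lemma give
$$\|h(t)\|_1+\nu\int_0^t\|h\|_3\le\|h(0)\|_1\exp\big(C'\nu^{-2}\|\bar f_0\|_1^2\big).$$
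Under \eqref{near} this condition persists, by continuity. Thus $\int_0^{T^*}\|f\|_2^2<\infty$, and (ii) follows from Steps 1 and 2.\qed

\subsection{Proof of Theorem \ref{T2}}

Choose $M\ge1$ with $g_0\le M\beta/16$. Consider families $Z=((\psi_n)_{n\ge N},g)$ of continuous complex functions on $[0,T)\times\Sigma_n$ and $[0,T)\times(\mathbb C\setminus\{0\})$. Those with finite norm
$$\|Z\|=\max\Big\{\sup_{n,t,k}\frac{|\psi_n|}{w_n},\ \sup_{t,k}\frac{|g|}{\bar g}\Big\}$$
form a Banach space. For $\|Z\|\le1$, let $f$ be given by \eqref{ansatz}, and define $\Phi(Z)=((\tilde\psi_n),\tilde g)$ by
\begin{align*}
\tilde\psi_n(t)&=-\int_t^T\big(\Gamma[f]-\Omega-\gamma_{n-1}\big)dt',\\
\tilde g(t)&=J(0,t)g_0+\int_0^tJ(t',t)\,G(f,f)(t')\,dt',\qquad J(t',t)=\exp\int_{t'}^t(\Gamma[f]-\Omega).
\end{align*}
Thus the strips are solved backwards from time $T$, and the remainder is solved forwards. At a fixed point,
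$$\partial_tu_n=(\Gamma[f]-\Omega)u_n,\qquad\partial_tg=G(f,f)+(\Gamma[f]-\Omega)g,$$
so $f$ solves \eqref{WTG} by \eqref{split}.

For $t_0<T$, the numbers $A_n(t_0)$ are bounded in $n$ by Lemma \ref{Lode}. Hence
\begin{equation}\label{bdd}
|f|\le C(t_0)(1+|k|)^{-8}\quad\text{on }[0,t_0].
\end{equation}
Since $\int F(p,q)\,dm_k=|k|^5\int F(kp,kq)\,dm_1$, dominated convergence shows that $\Gamma[f]$ and $G(f,f)$ are continuous for $t<T$ and $k\ne0$. With the bounds below, $\Phi(Z)$ is continuous as well. We now show that $\|\Phi(Z)\|\le\frac14$.

\medskip\noindent{\bf Step 1: The strips.} Let $k\in\Sigma_n$. Among the boxes, the arc $\up$ meets only $\cB_{n-1}$, and the arc $\dn$ meets only $\cB_{n+1}$. Also $M\mu+\Omega=o(\rho_n)$. Lemma \ref{Lrate} gives
$$|\Gamma[f]-\Omega-\gamma_{n-1}|\lesssim(w_{n-1}+\rho_n^{1/3})\gamma_{n-1}+n^{-10/3}\gamma_{n+1}+\rho_n ,$$
where the first term is absent for $n=N$. By Lemma \ref{Lode}, $\int_t^T(1+\gamma_{n-1}+\gamma_{n+1})\lesssim\Lambda_n\min(1,\lambda_n\tau)$. Using \eqref{wgain}, we obtain
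$$|\tilde\psi_n|\lesssim n^{-1/5}w_n+n^{-7/3}\log n\,\min(1,\lambda_n\tau)=o(1)\,w_n .$$

\medskip\noindent{\bf Step 2: The propagator.} Since $|\psi_n|\le1$, we have $\operatorname{Re}u_n\ge0$. So the integral of $u_n$ over the arc $\dn$ makes a nonpositive contribution to $\operatorname{Re}\Gamma[f]$. By Lemma \ref{Lrate},
$$\operatorname{Re}\Gamma[f]\le CM\mu+\sum_n\gamma_n\one_{\cB_{n+1}}+C\sum_n(w_n+n^{-4})\gamma_n .$$
The last sum has time integral $o(1)$. Indeed, the term $w_n\gamma_n$ is needed only on $\cB_{n+1}$, so for each $k$ we keep at most one such term, and \eqref{wgain} applies to it. Choose $T_0\le1$ with $T_0\sup_k(CM\mu-\nu|k|^2)\le\frac12$. Then
$$|J(t',t)|\le2e^{-\nu|k|^2(t-t')}\ \text{ outside }\bigcup_{n>N}\cB_n,\qquad|J(t',t)|\le\frac{2A_n(t)}{A_n(t')}\ \text{ on }\cB_n,\quad n>N .$$

\medskip\noindent{\bf Step 3: The remainder.} First let $k\notin\bigcup_{n>N}\cB_n$. As the $\gamma_n$ are nondecreasing,
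$$\int_0^t\gamma_n\gamma_{n+1}\le\Lambda_n\gamma_{n+1}(t),\qquad\int_0^t(1+\gamma_n)\gamma_n\le(1+\Lambda_n)\gamma_n(t).$$
Each disc term in $S_n$ is smaller by a factor $\rho_n$, up to powers of $n$, than the corresponding term of the barrier. Lemma \ref{Lgain} therefore gives
$$|\tilde g|\le2g_0+CM^2\big(T+\nu^{-1/4}T^{3/4}\big)\beta+o(1)\Big(\beta+\sum_nd_n\Big).$$
This is at most $\bar g/4$ after decreasing $T_0$, in terms of $M$ and $\nu$ only.

Now let $k\in\cB_n$ with $n>N$. Since $A_n\ge1$ and $\beta\asymp\rho_n^2$, the datum and all terms of Lemma \ref{Lgain} other than the disc terms contribute at most $n^8\rho_n^2A_n(t)=o(1)b_n$. The only discs meeting $\cB_n$ belong to $\cD_n$ and $\cD_{n+1}$. Since $\gamma_{n+1}\le n^2\gamma_n$, the disc terms are $\lessapprox(1+\gamma_{n-1}+\gamma_n)\gamma_n$. Because $\gamma_n(t')A_n(t)/A_n(t')=\gamma_n(t)$, they contribute
$$\lessapprox\gamma_n(t)\lessapprox L_nA_n(t),$$
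which is again $o(1)b_n$. So $|\tilde g|\le\bar g/4$ everywhere, and $\|\Phi(Z)\|\le\frac14$ for large $N$.

\medskip\noindent{\bf Step 4: The fixed point.} We obtain a contraction from holomorphy, as in the Earle--Hamilton theorem \cite{EH}. Let $\|Z\|\le\frac14$ and $\|Z'\|=1$. At each point $(t,k)$, every component of $\Phi(Z+\zeta Z')$ is holomorphic in $|\zeta|<\frac34$, because it is built from exponentials and dominated integrals of holomorphic functions. It is bounded by $w_n/4$ or $\bar g/4$. By Cauchy's estimate, its derivative at $\zeta=0$ is bounded by $w_n/3$ or $\bar g/3$. Hence $\Phi$ is a contraction of the closed ball of radius $\frac14$. It preserves the closed subset on which the $\psi_n$ are real and $g\ge0$, so the fixed point lies in that subset.

\medskip\noindent{\bf Step 5: Conclusion.} By \eqref{bdd} and the equation, $f$ is a solution in the sense of Theorem \ref{T1} on each $[0,t_0]$, $t_0<T$. Its datum is $g_0+h_0$ with $h_0=\sum_nu_n(0)\ge0$. For $n>N$ we have $u_n(0)\le e\rho_n$. So $h_0$ is continuous on $\RR^2$ and supported in $\{|k|\le2\rho_N\}$. Since $\lambda_N=\Lambda_N/T$, \eqref{amp} gives $L_N\le(N!)^{-11/4+o(1)}$, and
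$$\|u_N(0)\|_{L^2}^2\lesssim(N!)^{11/2}L_N\epsilon_N\le(N!)^{-11/4+o(1)}.$$
Thus $h_0$ has the required properties for large $N$, which we now fix.

We have $f\ge e^{-1}\rho_nA_n\chi_n$, and $\chi_n=1$ on a set of area $\asymp\rho_n^2L_n\epsilon_n$. For every $n$ it follows that
$$\liminf_{t\to T}\||k|^sf(t)\|_{L^2(|k|\le1)}^2\gtrsim_s\rho_n^{2s+4}(n!)^{11/2}L_n\epsilon_n .$$
By Lemma \ref{Lode}, the logarithm of the right side is asymptotic to $(\frac{11}2-\frac{21}4)\log n!$ as $n\to\infty$. So the limit is infinite. H\"older's inequality gives the case $p>2$. Since $g_0+h_0\in L^2$, Theorem \ref{T1}(i) shows that $T^*=T$.\qed

\subsection{Proof of Theorem \ref{T3}}

Let $\nu\ge0$ and $I_\omega(t)=\int f\min(\cE_k,\omega)\,dk$. By Proposition \ref{Pmono}, $I_\omega$ is nonincreasing and
$$I_\omega(t)+c\,\omega\int_0^tE_\omega^2\le I_\omega(0)\le\min\{E(0),\ \omega^{1/3}\|f_0\|_1\}.$$
This gives the first bound in \eqref{anom}. Letting $\omega\to\infty$ in $I_\omega$ shows that $E$ is nonincreasing. As $E\le I_\omega+\sum_{j\ge0}E_{2^j\omega}$,
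$$E(t)\le t^{-1/2}\|E\|_{L^2(0,t)}\le\omega^{1/3}\|f_0\|_1+C\|f_0\|_1^{1/2}\omega^{-1/3}t^{-1/2}.$$
The choice $\omega=(\|f_0\|_1t)^{-3/4}$ gives the second bound.

Let now $\nu=0$ and $f\in L^2(0,T;X_{9/4})$. For $\varphi=\min(\cdot,\omega)$ we have $0\le\Delta\varphi(x,y)\le\min(x,y)$, and $\Delta\varphi\to0$ pointwise as $\omega\to\infty$. Moreover $K(r,r')\min(r,r')^{3/2}\le(rr')^{9/4}$. By \eqref{weak}, Lemma \ref{Lsurf} and dominated convergence, $E(T)=E(0)$. The bound on $E(T)$ then gives the bound on $T$.\qed

\appendix
\section{Appendix: Proof of Lemma \ref{Lode}}

Put $\Theta_n(\tau)=\int_{T-\tau}^T\gamma_n$, so that $\gamma_n(T-\tau)=\lambda_ne^{-\Theta_{n-1}(\tau)}$. Each $\gamma_n$ is nondecreasing. Hence $\Theta_{n-1}(\tau)\le\lambda_{n-1}\tau$ and $\lambda_{n-1}T\ge1$ for $n\ge N$.

\medskip\noindent{\bf Part 1: Upper bounds.} We have
$$\Lambda_n\ge\lambda_n\int_0^Te^{-\lambda_{n-1}\tau}d\tau\ge\frac{\lambda_n}{2\lambda_{n-1}} .$$
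So $\lambda_n\le2\Lambda_n\lambda_{n-1}$ and $\lambda_n\lessapprox n!$. For $\tau\le1/\lambda_{n-1}$ we have $\gamma_n(T-\tau)\ge\lambda_n/3$, so $\Theta_n(\tau)\ge\lambda_n\tau/3$. This gives
\begin{equation}\label{A1}
\gamma_n(T-\tau)\le2\lambda_ne^{-\lambda_{n-1}\tau/3}\qquad\text{for }\tau\le\min(T,1/\lambda_{n-2}),
\end{equation}
which also holds for $n=N$, as $\gamma_N$ is constant.

\medskip\noindent{\bf Part 2: Lower bounds.} We prove by induction that
\begin{equation}\label{A2}
\int_{1/\lambda_{n-2}<\tau<T}\gamma_n(T-\tau)\,d\tau\le\frac1n .
\end{equation}
The domain is empty for $n=N$ and $n=N+1$. If \eqref{A2} holds for $n$, then \eqref{A1} gives $\Lambda_n\le6\lambda_n/\lambda_{n-1}+1$, so $\lambda_n/\lambda_{n-1}\ge\Lambda_n/7$. Hence $\Theta_n\ge\Lambda_n/21$ for $\tau\ge1/\lambda_{n-1}$, and $\Theta_n\ge\Lambda_n-1$ for $\tau\ge1/\lambda_{n-2}$. The integral in \eqref{A2} for $n+1$ is then at most
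$$\frac{\lambda_{n+1}}{\lambda_{n-2}}e^{-\Lambda_n/21}+T\lambda_{n+1}e^{1-\Lambda_n}\le\frac1{n+1},$$
by Part 1. This closes the induction and proves the bounds on $\lambda_n/\lambda_{n-1}$.

\medskip\noindent{\bf Part 3: Consequences.} The first three statements in \eqref{sizes} follow from $L_n=\kappa_0^{-1}\rho_n^{-6}(n!)^{-11/4}\lambda_n$. So does the asymptotics of $\log L_n$, since $\log\lambda_n\sim\log n!$ for fixed $N$. Next, $\gamma_{n+1}(0)\le\gamma_n(0)$, and
$$\gamma_{n+1}(t)=\gamma_{n+1}(0)+\int_0^t\gamma_n\gamma_{n+1}\le(1+\Lambda_{n+1})\gamma_n(t).$$
For fixed $t<T$ and large $n$, \eqref{A2} gives $\log A_{n+1}(t)=\int_0^t\gamma_n\le1/n$.

It remains to prove \eqref{wgain}. Put $\zeta=\lambda_{n-1}\tau$. By \eqref{A1} and \eqref{A2}, the first term of $w_n$ contributes
$$\lesssim\Lambda_n^{-1}\int_0^\zeta v^2e^{-v/3}dv+\frac1n\one_{\zeta\ge1}\lesssim\frac1n\min(1,\zeta)^2 .$$
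The second contributes at most $n^{-9/4}\min\{\Lambda_n,(\lambda_n\tau)^2\}\lesssim n^{-9/4}\Lambda_n^2\min(1,\zeta)^2$. Since $n^{-9/4}\Lambda_n^2\asymp n^{-1/4}\log^2n$, the bound follows.\qed

\end{document}
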